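\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\fpol{{\mathfrak f}}
\def\hpol{{\mathfrak h}}
\def\cF{{\mathcal F}}
\def\cD{{\mathcal D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Barycentric Subdivisions of Polytopes]
{Barycentric Subdivisions of Polytopes are Almost Eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenti and Welker asked whether the barycentric subdivision of every convex
polytope has a real-rooted $h$-polynomial. This is now known to fail. We show
that much of what real-rootedness would imply still holds for all polytopes that
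are not doubly exponentially large. If $d$ is large and the facets of a
$d$-polytope have at most $\exp(\exp(d^{0.49}))$ vertices, then the $f$-vector
of its barycentric subdivision is unimodal. The $f$- and $h$-vectors are
log-concave outside two end segments of length $o(d)$, and near its center the
$h$-vector is asymptotic to a multiple of the Eulerian numbers.

The proof rests on an inequality valid for every polytope. If the facets have at
most $n$ vertices, then on average all but $O(\log d+\log\log n)$ of the polygons
that occur as quotients along a complete flag are triangles.
\end{abstract}

\maketitle

\section{Introduction}

The chains of faces of a convex polytope are the simplices of the barycentric
subdivision of its boundary. This paper studies how many chains there are of each
size. Brenti and Welker \cite{BW} proved that the barycentric subdivision of a
Boolean cell complex with non-negative $h$-vector has a real-rooted
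$h$-polynomial, so that its $f$- and $h$-vectors are log-concave and unimodal.
They asked whether the same holds for all polytopes. It does for simplicial and
simple polytopes \cite{BW} and for cubical polytopes \cite{At}; see \cite{AK} for
further cases. However, Faustini, Ferroni and Piazza \cite[Theorem 7.4]{FFP}
recently found a polytope for which even log-concavity of the $f$-vector fails.

Our main result, Theorem \ref{main}, shows that in high dimension unimodality
survives, and so does log-concavity away from the two ends. We assume nothing
about the shape of the faces, only that the polytope is not doubly exponentially
large. We have not been able to remove this last assumption. The reason behind the
result is that, along a typical flag, the face lattice of such a polytope looks
like that of a simplex. We prove this in Section \ref{flags}, deduce the main
result in Section \ref{mainsec}, and derive limit laws in Section \ref{limit}.

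We now fix notation. Let $P$ be a convex polytope of dimension $d\ge2$ and put
$r=d+1$. The rank of a face is its dimension plus one. Every interval $I=[F,G]$ of
the face lattice is the face lattice of a polytope $G/F$, called a quotient of
$P$. The interval is Boolean if and only if $G/F$ is a simplex. We write $|I|$ for
the length of $I$ and $B(I)$ for its number of maximal chains.

A flag of $P$ is a maximal chain $\cF=(F_0<F_1<\cdots<F_r)$ of faces, with
$F_0=\emptyset$ and $F_r=P$. We write $N$ for the number of flags. The intervals
$[F_i,F_j]$ with $i<j$ are the \emph{windows} of $\cF$. Random flags are always
uniformly distributed.

Let $f_{j-1}$ be the number of chains of $j$ non-empty proper faces of $P$. The
$f$- and $h$-polynomials of the barycentric subdivision of $\partial P$ are
$$\fpol_P(x)=\sum_{j=0}^d f_{j-1}x^j,\qquad
\hpol_P(t)=\sum_{j=0}^d h_jt^j=(1-t)^d\,\fpol_P\Big(\frac{t}{1-t}\Big).$$
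We have $h_j=h_{d-j}$ and $\hpol_P(1)=N$. For the $d$-simplex, $\hpol_P$ is the
Eulerian polynomial $A_r(t)=\sum_jA(r,j)t^j$, where $A(r,j)$ counts the
permutations of $r$ letters with $j$ descents.

If $n$ is the largest number of vertices of a facet of $P$, we measure the size of
$P$ by
$$\Lambda=\Lambda(P)=\log(d+1)+\log(1+\log n).$$
Logarithms are natural, $y_+=\max(y,0)$, and $c,C$ denote positive constants that
may change from line to line.

\section{The Flags of a Polytope}\label{flags}

An interval of length two has exactly two middle elements. So for $1\le i\le r-1$
there is an involution $s_i$ on the set of flags that changes $F_i$ and no other
face. It preserves the uniform distribution. The first lemma is well known, and
also follows from \cite{BE}.

\begin{lemma}\label{vertex}
A random flag of a polytope of rank $k$ contains any given vertex with probability
at most $1/k$. The polytope has at least $k!$ flags.
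\end{lemma}

\begin{proof}
For $1\le j\le k$ let $\cF'=s_1s_2\cdots s_{j-1}\cF$, and let $v_j=F'_1$ be its
vertex. We have $F'_j=F_j$, and $F'_{m+1}=F_m\vee F'_m$ for $1\le m<j$. Downward
induction on $m$ gives $F'_m\not\le F_{j-1}$ for $1\le m\le j$. Thus $v_j$ lies in
$F_j$ but not in $F_{j-1}$, and $v_1,\ldots,v_k$ are distinct. Each of them has
the same distribution as $F_1$, which proves the first claim. The second follows
by induction on $k$.
\end{proof}

The next theorem is the source of all our estimates.

\begin{theorem}\label{triangles}
Let $Q$ be a polytope of rank $r$ with at most $n$ vertices. The expected number
of non-Boolean windows of length three in a random flag of $Q$ is at most
$$225\,\big(\log r+\log(1+\log n)\big).$$
\end{theorem}

\begin{proof}
For faces $F\le G$ put
$$y(F,G)=\log\frac{B([F,Q])}{B([G,Q])}.$$
Given that a random flag contains $F$, it continues along any prescribed saturated
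chain from $F$ to $G$ with probability $e^{-y(F,G)}$. Put $x_i=y(F_i,F_{i+1})$ for
$0\le i<r$. By Lemma \ref{vertex}, applied to $Q/F_i$, we have $x_i\ge\log(r-i)$.

For an interval $[F,E]$ of length two with middle elements $U$ and $V$, put
$$\mu(F,E)=y(F,U)+y(F,V)-y(F,E),$$
and write $\mu_i=\mu(F_i,F_{i+2})$. Let $\varphi$ be the concave increasing
function on $[0,\infty)$ with
$$\varphi(0)=0,\qquad \varphi'(y)=\frac1{1+(y-\log r)_+}.$$
We will show that $\EE\varphi(x_i)$ decreases with $i$, and that non-Boolean
windows force it to drop.

\smallskip\noindent
\emph{Step 1.} Put $\eta_i=\EE[(\mu_i-1)_+\,\varphi'(x_i)]$ for $0\le i\le r-2$.
We claim that
\begin{equation}\label{drop}
\EE\varphi(x_i)-\EE\varphi(x_{i+1})\ge\eta_i .
\end{equation}
Condition on $F_i=F$ and $F_{i+1}=V$. For a face $E$ covering $V$ let $U_E$ be the
other middle element of $[F,E]$. Since $E=U_E\vee V$, the faces $U_E$ are distinct
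covers of $F$. Hence the conditional expectation of $e^{-\mu_i}$ is
$$\sum_Ee^{-y(V,E)-\mu(F,E)}=\sum_Ee^{-y(F,U_E)}\le1 .$$
It follows that $\EE[(e^{-\mu_i}-1)\varphi'(x_i)]\le0$.

The value of $x_{i+1}$ on the flag $s_{i+1}\cF$ equals the value of $x_i-\mu_i$ on
$\cF$. So concavity gives
$$\EE\varphi(x_i)-\EE\varphi(x_{i+1})\ge\EE[\mu_i\varphi'(x_i)]
\ge\EE[(\mu_i-1+e^{-\mu_i})\varphi'(x_i)].$$
As $\mu-1+e^{-\mu}\ge(\mu-1)_+$ for all real $\mu$, this proves \eqref{drop}.

\smallskip\noindent
\emph{Step 2.} Fix $i\le r-3$ and put $k=r-i$. Write $F,V,E,G$ for
$F_i,\ldots,F_{i+3}$, and abbreviate $y(F,\cdot)$ to $y(\cdot)$. In the polygon
$G/F$, let $U$ be the other vertex of the edge $E$, let $E'$ be the other edge at
$V$, and let $W$ be the other vertex of $E'$. Put
$$\mu=\mu(F,E),\qquad\mu'=\mu(F,E'),\qquad\mu''=\mu(V,G).$$
The definitions give
\begin{equation}\label{sum}
\mu+\mu'+\mu''=y(U)+y(V)+y(W)-y(G).
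\end{equation}

Let $\cD$ be the event that $G/F$ is not a triangle. On $\cD$ the vertices $U$ and
$W$ span a diagonal, so $G=U\vee W$, and $V$ is one of at most two common
neighbors of $U$ and $W$ in $G/F$. Thus, given $F$, each pair $(U,W)$ arises from
at most two chains $V<E<G$. Such a chain has probability $e^{-y(G)}$, and so
$$\EE\big[1_\cD\,e^{y(G)-y(U)-y(W)}\,\big|\,F\big]
\le2\sum_{U,W}e^{-y(U)-y(W)}\le2 .$$
By \eqref{sum} and Markov's inequality, on $\cD$ we have
\begin{equation}\label{big}
\mu+\mu'+\mu''>y(V)-\log k+4,
\end{equation}
except on an event of probability at most $2e^4/k$.

Suppose that \eqref{big} holds and that $y(U)\le y(V)$. Put $Y=y(V)+(-\mu)_+$.
Then $x_i=y(V)\le Y$ and $x_{i+1}=y(U)-\mu\le Y$. Adding $(-\mu)_+$ to both sides
of \eqref{big}, and using $Y\ge\log k$, we get
$$(\mu-1)_++(\mu'-1)_++(\mu''-1)_+>1+Y-\log k\ge\frac1{\varphi'(Y)} .$$
Since $\varphi'$ is non-increasing,
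$$(\mu-1)_+\varphi'(x_i)+(\mu'-1)_+\varphi'(x_i)+(\mu''-1)_+\varphi'(x_{i+1})>1 .$$
Over all flags these three terms have expectations $\eta_i$, $\eta_i$ and
$\eta_{i+1}$; for the second one apply $s_{i+2}$. Moreover, $s_{i+1}$ preserves
$\cD$ and exchanges $U$ and $V$, so $y(U)\le y(V)$ holds on at least half of
$\cD$. We conclude that
$$\PP(\cD)\le\frac{4e^4}{r-i}+4\eta_i+2\eta_{i+1}.$$

\smallskip\noindent
\emph{Step 3.} Sum over $i$. By \eqref{drop}, the expectation in the theorem is at
most $4e^4\log r+6\,\EE\varphi(x_0)$. Now $\EE x_0$ is the entropy of the random
vertex $F_1$, which is at most $\log n$. Hence
$$\EE\varphi(x_0)\le\varphi(\log n)\le\log r+\log(1+\log n),$$
and $4e^4+6<225$.
\end{proof}

Longer windows are controlled by those of length three.

\begin{lemma}\label{windows}
Suppose that a random flag of a polytope has on average $D$ non-Boolean windows of
length three. Then for $\ell\ge3$ it has on average at most
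$(\ell-2)\binom{\ell-1}{2}D$ non-Boolean windows of length $\ell$.
\end{lemma}

\begin{proof}
First consider a polytope $R$ of rank $\ell\ge4$ that is not a simplex. We claim
that no two simple vertices $v,v'$ of $R$ both lie in two simplex facets $H,H'$.
Otherwise $H\cap H'$ is a ridge, because $v$ is simple. Then $H$ and $H'$ together
have $\ell$ vertices, and these form an affine basis $T$. The neighbors of $v$ are
exactly the other points of $T$. So on $R$ all barycentric coordinates with
respect to $T$ are non-negative, except possibly that of $v$. The same holds for
$v'$, and hence $R=\operatorname{conv}T$, a contradiction.

Call an incident pair of a vertex $v$ and a facet $H$ of $R$ \emph{double} if $v$
is simple and $H$ is a simplex, and \emph{single} if exactly one of these two
conditions holds. Each double or single pair lies in exactly $(\ell-2)!$ flags of
$R$. For a double pair, let $a$ be the number of simple vertices in $H$ and $b$
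the number of simplex facets at $v$. Every other facet at $v$ misses only one
vertex of $H$, and every other vertex of $H$ misses only one facet at $v$. So the
claim implies that $a=1$, or $b=1$, or $a=b=2$. In each case
$$1\le\frac{1_{a\le2}}{a}+\frac{1_{b\le2}}{b}.$$
Sum this over all double pairs. Their number is at most the number of simplex
facets with at most two simple vertices plus the number of simple vertices in at
most two simplex facets. Each such facet or vertex belongs to at least $\ell-3$
single pairs. Therefore
\begin{equation}\label{pairs}
\#\{\text{double pairs}\}\le\frac{\#\{\text{single pairs}\}}{\ell-3}.
\end{equation}

Now call a window \emph{minimal} if it is not Boolean but all windows properly
contained in it are. Let $M_\ell$ be the expected number of minimal windows of
length at most $\ell$, so that $M_3=D$. Let $\ell\ge4$. A non-Boolean window
$[F_i,F_{i+\ell}]$ is minimal exactly when $(F_{i+1},F_{i+\ell-1})$ is a double
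pair of $F_{i+\ell}/F_i$. If this pair is single, then a shorter minimal window
starts at $F_i$ or ends at $F_{i+\ell}$. Apply \eqref{pairs} conditionally on
$F_i$ and $F_{i+\ell}$, and sum over $i$. This gives
$$M_\ell-M_{\ell-1}\le\frac{2M_{\ell-1}}{\ell-3},$$
and so $M_\ell\le\binom{\ell-1}2D$. Finally, every non-Boolean window contains a
minimal one, and a minimal window lies in at most $\ell-2$ windows of length
$\ell$.
\end{proof}

\begin{corollary}\label{count}
Let $J$ be any interval in the face lattice of $P$. A random maximal chain of $J$
has on average at most $226\Lambda$ non-Boolean windows of length three, and at
most $226\,\ell^3\Lambda$ of length $\ell$.
\end{corollary}

\begin{proof}
Let $F$ be the least element of $J$, and condition on the coatom $H$ of the chain.
Each vertex of $H/F$ is the join of $F$ with a vertex of $H$, so $H/F$ has at most
$n$ vertices. Only one window of length three is not contained in $[F,H]$, and
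$\Lambda>1$. Now apply Theorem \ref{triangles} and Lemma \ref{windows}.
\end{proof}

Perles conjectured that every polytope of sufficiently high dimension has a
$k$-simplex as a quotient; see \cite{Ka}, and \cite{MKK} for $k=3$. Corollary
\ref{count} shows that if $\log\log n=o(d)$, then almost all $k$-dimensional
quotients along a random flag are simplices. A doubly logarithmic bound of similar
flavor, for flag complexes without induced squares, appears in \cite{CKV}.
Conditional entropies along a random simplex are used in \cite{CY} to prove
inequalities of Kruskal--Katona type.

\begin{example}\label{stack}
The lattice property cannot be dropped. Stack $d/2$ copies of the proper part of
the face lattice of a $100$-gon on top of one another. The result is the face
poset of a regular CW-sphere with only $100d$ cells. In every flag, $d/2$ windows
of length three are $100$-gons. The barycentric subdivision has $h$-polynomial
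$(1+198t+t^2)^{d/2}$.
\end{example}

\section{Main Result}\label{mainsec}

\begin{theorem}\label{main}
For every $\varepsilon\in(0,\frac12)$ there is a $c>0$ with the following
property. If $P$ is a $d$-polytope with
\begin{equation}\label{size}
\Lambda(P)\le\frac{c\sqrt d}{\log d},
\end{equation}
then
$$h_j^2>h_{j-1}h_{j+1}\quad\text{and}\quad f_{j-1}^2>f_{j-2}f_j
\qquad\text{for }\varepsilon d\le j\le(1-\varepsilon)d .$$
There is also an absolute constant $c>0$ for which \eqref{size} implies that the
whole sequence $f_{-1},f_0,\ldots,f_{d-1}$ is unimodal.
\end{theorem}

Since $\Lambda\ge\log(d+1)$, condition \eqref{size} with small $c$ forces $d$ to
be large. We call a sequence of polytopes \emph{admissible} if
$\Lambda\log d/\sqrt d\to0$.

The proof needs three lemmas, which compare $P$ with the simplex. Throughout we
put
$$t=e^{-z},\qquad x=\frac{t}{1-t},\qquad
\rho=\rho(z)=\frac{1-e^{-z}}{z}=\int_0^1e^{-zu}\,du .$$
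Let $a_0=1$ and $a_k=tA_k(t)/k!$ for $k\ge1$. Euler's identity
$\sum_{m\ge0}m^kt^m=tA_k(t)/(1-t)^{k+1}$ and the partial fraction expansion of
$1/(1-e^{-z})$ give the classical formula
\begin{equation}\label{euler}
a_k=\rho^{k+1}\Big(1+\sum_{m\ne0}\Big(\frac{z}{z+2\pi im}\Big)^{k+1}\Big)
\qquad(k\ge1,\ |\operatorname{Im}z|<2\pi).
\end{equation}
We study the ratio
$$g(z)=\frac{\hpol_P(t)/N}{A_r(t)/r!}.$$

A set $S\subseteq\{1,\ldots,r-1\}$ cuts a flag $\cF$ into windows, which we call
the \emph{blocks} of $S$. The chain $(F_i)_{i\in S}$ lies in $\prod_IB(I)$ flags,
where $I$ runs over the blocks. Hence
\begin{equation}\label{expand}
\frac{\fpol_P(x)}N=\EE\sum_Sx^{|S|}\prod_I\frac1{B(I)},\qquad
\frac{t\,\hpol_P(t)}N=\EE\sum_S\prod_I\frac{t(1-t)^{|I|-1}}{B(I)} .
\end{equation}
By Lemma \ref{vertex} we have $B(I)\ge|I|!$, and equality holds if $I$ is Boolean.

\begin{lemma}\label{center}
There are absolute constants $c,C$ such that $|g(z)-1|\le C\Lambda|z|^2$ for every
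polytope and all complex $z$ with $|z|\le c/\sqrt\Lambda$.
\end{lemma}

\begin{proof}
Write $1/B(I)=1/|I|!-\delta_I$. Then $0\le\delta_I\le1/|I|!$, and $\delta_I=0$ for
Boolean $I$. Expanding the second product in \eqref{expand} gives
\begin{equation}\label{polymer}
g(z)=\frac1{a_r}\,\EE\sum_{m\ge0}\ \sum_{I_1,\ldots,I_m}a_{k_0}\cdots a_{k_m}
\prod_{j=1}^m\big(-t(1-t)^{|I_j|-1}\delta_{I_j}\big).
\end{equation}
Here $I_1,\ldots,I_m$ are non-overlapping windows in increasing order, and
$k_0,\ldots,k_m\ge0$ are the lengths of the gaps that they leave. The term $m=0$
contributes $1$.

For small $|z|$ we have $|t/\rho|\le2$, and \eqref{euler} gives
$\frac12\le|a_k/\rho^k|\le2$ for all $k\ge0$. So the terms with a given $m\ge1$
contribute at most
$$4\,\EE\sum_{I_1,\ldots,I_m}\prod_{j=1}^m4|z|^{|I_j|-1}\delta_{I_j}$$
in absolute value. Given the flag up to the top of $I_{j-1}$, the rest of it is a
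random maximal chain of an interval. We may therefore sum over
$I_m,I_{m-1},\ldots,I_1$ in turn, each time using Corollary \ref{count}. This
bounds the contribution by $4\kappa^m$, where
$$\kappa=\sum_{\ell\ge3}226\,\ell^3\Lambda\cdot\frac{4|z|^{\ell-1}}{\ell!}
\le C\Lambda|z|^2 .$$
For small $c$ we have $\kappa\le\frac12$, and summing over $m\ge1$ finishes the
proof.
\end{proof}

The next lemma treats real $z$ of any bounded size. Its proof uses the standard
device of exchanging two configurations outside a region where they disagree, as
in \cite{vdB}.

\begin{lemma}\label{real}
Fix $z_0>0$ and let $0\le z\le z_0$.
\begin{itemize}
\item[(i)] For every polytope, $\exp(-C\Lambda z^2)\le g(z)\le1$, where $C$
depends only on $z_0$.
\item[(ii)] Along an admissible sequence, $g(z')/g(z)\to1$ whenever $z'$ is real
and $z'-z=O(d^{-1/2})$. Here $z$ and $z'$ may vary along the sequence.
\end{itemize}
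\end{lemma}

\begin{proof}
Fix a flag and let $0<z\le z_0+1$. For a window $I$ put
$\lambda_I=\log(B(I)/|I|!)\ge0$. For $0\le s\le1$ put
$$b_s(I)=\frac{e^{-s\lambda_I}}{|I|!},\qquad Z_s=\sum_Sx^{|S|}\prod_Ib_s(I),
\qquad L(z)=\log\frac{Z_0}{Z_1}.$$
By \eqref{expand}, for $P$ and for the simplex, $g(z)=\EE\,e^{-L(z)}$.

Choose $S$ at random with probability proportional to its term in $Z_s$, and let
$p_s(I)$ be the probability that $I$ is a block. Differentiating $\log Z_s$ in $s$
gives
$$L(z)=\sum_Iu_I(z),\qquad u_I(z)=\lambda_I\int_0^1p_s(I)\,ds\ge0 .$$
Cutting all of $I$ into windows of length one shows that
$p_s(I)\le x^{1-|I|}b_s(I)$. Since $\int_0^1\lambda e^{-s\lambda}\,ds\le1$, we get
\begin{equation}\label{u}
u_I(z)\le\frac{x^{1-|I|}}{|I|!},\qquad\text{and $u_I(z)=0$ if $I$ is Boolean.}
\end{equation}
Now $1/x=e^z-1\le Cz$. So Corollary \ref{count} gives
$\EE L(z)\le C\Lambda z^2$, and (i) follows from Jensen's inequality and $g(0)=1$.

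For (ii) we first show that
\begin{equation}\label{harnack}
\Big|\frac{\partial\log p_s(I)}{\partial\log x}\Big|\le|I|+\frac2{t^2}.
\end{equation}
Let $I=[F_a,F_b]$. Let $S'$ be independent of $S$ and have the law of $S$
conditioned on $I$ being a block. The derivative in \eqref{harnack} equals
$\EE|S'|-\EE|S|$.

Regard $0$ and $r$ as members of both sets. Let $\alpha$ be the largest common
element of $S$ and $S'$ with $\alpha\le a$, and $\beta$ the smallest with
$\beta\ge b$. Exchanging the parts of $S$ and $S'$ outside $[\alpha,\beta]$ is an
involution that preserves $\alpha$, $\beta$ and the joint law. Hence
$\big|\EE|S'|-\EE|S|\big|\le\EE(\beta-\alpha)$.

Both $|I|!$ and $B(I)$ are supermultiplicative under concatenation of windows.
Since $b_s(I)=|I|!^{\,s-1}B(I)^{-s}$, adding an element to $S$ multiplies its
weight by at least $x$. Thus, given the status of all other positions, each
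position outside $(a,b)$ is a common element with probability at least
$(x/(1+x))^2=t^2$. So $\EE(a-\alpha)$ and $\EE(\beta-b)$ are at most $t^{-2}$,
which proves \eqref{harnack}.

If $z\le d^{-1/4}$, then $g(z)$ and $g(z')$ both tend to $1$ by Lemma
\ref{center}. So let $z>d^{-1/4}$. Passing from $z$ to $z'$ changes $\log x$ by
$O(1/(z\sqrt d))$. By \eqref{u}, the windows of length greater than $\log d$
contribute $o(1)$ to both $L(z)$ and $L(z')$, uniformly in the flag. For the other
windows \eqref{harnack} gives
$$|u_I(z')-u_I(z)|\le\tau\,u_I(z),\qquad
\tau=O\Big(\frac{\log d}{z\sqrt d}\Big)=o(1).$$
Hence $(1-\tau)L(z)-o(1)\le L(z')\le(1+\tau)L(z)+o(1)$ for every flag. By Jensen's
inequality,
$$e^{-o(1)}g(z)^{1+\tau}\le g(z')\le e^{o(1)}g(z)^{1-\tau}.$$
Finally, (i) gives $\tau\,|\log g(z)|=O(\Lambda\log d/\sqrt d)=o(1)$.
\end{proof}

To pass from values of polynomials to their coefficients we use one external
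result. Stanley \cite{St} proved that the $cd$-index of a polytope is
non-negative. As Gal \cite{Ga} observed, it follows that there are $\gamma_i\ge0$,
$0\le i\le d/2$, with
\begin{equation}\label{gamma}
\hpol_P(t)=\sum_i\gamma_it^i(1+t)^{d-2i},\qquad
\fpol_P(x)=\sum_i\gamma_ix^i(1+x)^i(1+2x)^{d-2i}.
\end{equation}

Put $\psi=\log\rho$. For $z\ge0$, the numbers $-\psi'(z)$ and $\psi''(z)$ are the
mean and the variance of the density proportional to $e^{-zu}$ on $[0,1]$. Thus
$\psi''>0$, and $-\psi'$ decreases from $\frac12$ to $0$. Also $\rho'<0$, and
$\rho$ decreases from $1$ to $0$.

\begin{lemma}\label{local}
Along an admissible sequence, let $X$ be a random integer of one of the following
two kinds, with $p_k=\PP(X=k)$.
\begin{itemize}
\item[(h)] $p_k=h_kt^k/\hpol_P(t)$, where $z$ stays in a compact subset of
$[0,\infty)$. Put $m=-(d+2)\psi'(z)-1$ and $\sigma^2=(d+2)\psi''(z)$.
\item[(f)] $p_k=f_{k-1}x^k/\fpol_P(x)$, where $z$ stays in a compact subset of
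$(0,\infty)$. Put $m=(d+2)\rho(z)$ and $\sigma^2=-(d+2)(1-t)\rho'(z)$.
\end{itemize}
Then, uniformly in $k$,
\begin{equation}\label{llt}
\sqrt{2\pi}\,\sigma p_k=e^{-(k-m)^2/2\sigma^2}+o(1).
\end{equation}
If $m$ is an integer, then also
\begin{equation}\label{second}
\sqrt{2\pi}\,\sigma^3\,(p_{m+1}-2p_m+p_{m-1})\to-1 .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\sigma^2$ is of order $d$. By \eqref{euler}, uniformly for bounded
real $z$,
$$\log\frac{\hpol_P(t)}N=z+(d+2)\psi(z)+\log g(z)+o(1).$$
For $z>0$ this is equivalent to
$$\log\frac{\fpol_P(x)}N=-(d+2)\log z+\log\frac{(1-t)^2}t+\log g(z)+o(1),$$
and we have $\partial z/\partial\log x=-(1-t)$. Fix a real $w$, and multiply $t$
in case (h), or $x$ in case (f), by $e^{w/\sigma}$. By Lemma \ref{real}(ii), this
changes $\log g$ by $o(1)$. Taylor's formula then gives
$\EE\,e^{w(X-m)/\sigma}\to e^{w^2/2}$. Hence $(X-m)/\sigma$ converges in
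distribution to a standard Gaussian. So the function
$\chi(\theta)=\EE\,e^{i\theta(X-m)}$ satisfies $\chi(w/\sigma)\to e^{-w^2/2}$.

Next we show that
\begin{equation}\label{decay}
|\chi(\theta)|\le e^{-cd\theta^2}+Ce^{-c\sqrt d}\qquad(|\theta|\le\pi).
\end{equation}
For $y$ in a compact subset of $(0,\infty)$ we have
$|1+ye^{i\theta}|\le(1+y)e^{-c\theta^2}$. In case (f) every term in \eqref{gamma}
has at least $d/2$ factors of this form, and \eqref{decay} follows.

In case (h), let $\pi_t$ be the distribution on the indices $i$ with weights
proportional to $\gamma_it^i(1+t)^{d-2i}$. It suffices to show that
$\pi_t\{d-2i\le d/7\}\le Ce^{-c\sqrt d}$. Since $t/(1+t)^2\le\frac14$, the ratio
$\pi_t(i)/\pi_1(i)$ is non-increasing in $i$, so it is enough to treat $t=1$.
Take $\omega=d^{-1/4}$. Then $\Lambda\omega^2\to0$, so Lemma \ref{center} and
\eqref{euler} give
$$\sum_i\pi_1(i)\cos^{d-2i}\frac\omega2=\frac{|\hpol_P(e^{i\omega})|}N
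\le C\Big(\frac{\sin(\omega/2)}{\omega/2}\Big)^d\le Ce^{-d\omega^2/24}.$$
As $\cos(\omega/2)\ge e^{-\omega^2/7}$, the probability in question is at most
$C\exp(-(\frac1{24}-\frac1{49})\sqrt d)$. This proves \eqref{decay}.

By Fourier inversion,
$$p_k=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)e^{-i\theta(k-m)}\,d\theta,\qquad
p_{m+1}-2p_m+p_{m-1}=-\frac2\pi\int_{-\pi}^\pi\chi(\theta)\sin^2\frac\theta2\,d\theta .$$
Substitute $\theta=w/\sigma$. By \eqref{decay} we may pass to the limit under the
integral signs, which yields \eqref{llt} and \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the first assertion fails for some $\varepsilon$ and every $c$. Then
there is an admissible sequence of polytopes, with indices
$j\in[\varepsilon d,(1-\varepsilon)d]$, along which one of the two inequalities
always fails. If it is the inequality for $h$, we may assume $j\le d/2$ by
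symmetry.

In either case the equation $m=j$ of Lemma \ref{local} has a solution $z$, and $z$
stays in a compact set of the required kind. By \eqref{second}, eventually
$$p_j>\tfrac12(p_{j-1}+p_{j+1})\ge\sqrt{p_{j-1}p_{j+1}} .$$
The powers of $t$ or $x$ cancel in the inequality $p_j^2>p_{j-1}p_{j+1}$, and we
have a contradiction.

For the second assertion, consider the polynomial $x^i(1+x)^i(1+2x)^{d-2i}$. It is
real-rooted, and its coefficient sequence has mean $2d/3+i/6$, which lies in
$[2d/3,3d/4]$. By Darroch's theorem \cite{Da}, this sequence is unimodal and its
modes are within $1$ of the mean. So by \eqref{gamma}, the numbers $f_{j-1}$ are
non-decreasing for $j\le2d/3-1$ and non-increasing for $j\ge3d/4+1$. By the first
assertion with $\varepsilon=1/5$, they are log-concave on $[d/5,4d/5]$. Since they
are positive and $d$ is large, the whole sequence is unimodal.
\end{proof}

\begin{corollary}\label{classes}
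Fix $\varepsilon$ and let $d$ be sufficiently large. Both conclusions of Theorem
\ref{main} hold for every $d$-polytope that has at most $\exp(\exp(d^{0.49}))$
vertices on each facet, or at most that many facets at each vertex.
\end{corollary}

\begin{proof}
In the first case $\Lambda\le d^{0.49}+O(\log d)$. The second case follows by
passing to the polar polytope, which has the same chain numbers.
\end{proof}

The corollary covers the simplicial, simple and cubical polytopes of
\cite{BW,At}, with any number of vertices. It also covers all $0/1$-polytopes,
and so matroid, order, Birkhoff and cut polytopes. For all of these,
$\Lambda=O(\log d)$ holds for the polytope or for its polar.

\begin{question}
Is the $f$-vector of the barycentric subdivision unimodal for every convex
polytope?
\end{question}

\section{Limiting Behavior}\label{limit}

Brenti and Welker showed that repeated subdivision in a fixed dimension leads to
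a limit that does not depend on the complex \cite[Section 4]{BW}. For polytopes of
growing dimension, a single subdivision already has a universal limit. We begin
with two statements that need no assumption on size.

\begin{theorem}\label{every}
There is an absolute constant $c>0$ such that every $d$-polytope satisfies the
following.
\begin{itemize}
\item[(i)] $\hpol_P(t)$ has no complex zero with $|t-1|\le c/\sqrt\Lambda$.
\item[(ii)] The variance of the probability distribution $(h_j/N)_j$ lies between
$\frac{d+2}{12}-76\Lambda$ and $\frac{d+2}{12}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{center} and \eqref{euler}. For (ii), let $q_i$ be
the number of vertices of the polygon $F_{i+3}/F_i$. By \eqref{polymer},
$$g(z)=1-z^2\sum_i\EE\Big(\frac16-\frac1{2q_i}\Big)+O(z^3)\qquad(z\to0).$$
The variance is the second derivative of $\log\hpol_P(e^{-z})$ at $z=0$. Since
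$\psi''(0)=\frac1{12}$, it equals
$$\frac{d+2}{12}-\sum_i\EE\Big(\frac13-\frac1{q_i}\Big).$$
Now apply Corollary \ref{count}.
\end{proof}

By contrast, the sphere of Example \ref{stack} has variance $d/200$.

\begin{theorem}\label{eulerian}
Along an admissible sequence of polytopes the following hold.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is a $C$ such that, uniformly for
$\varepsilon d\le j\le(1-\varepsilon)d$,
$$(1-o(1))\,e^{-C\Lambda(j/d-1/2)^2}\le\frac{h_j/N}{A(d+1,j)/(d+1)!}\le1+o(1).$$
In particular, the ratio tends to $1$ uniformly for $|j-d/2|\le d^{3/4}$.
\item[(ii)] The number $f_{j-1}$ of chains is largest at
$j=\dfrac{d}{2\log2}+o(\sqrt d)$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i) we may assume $j\le d/2$. Choose $z$ with $m=j$ in case (h) of Lemma
\ref{local}. Then $z=O(1/2-j/d)$, because $\psi''$ is bounded below on compact
sets. Simplices form an admissible sequence, so \eqref{llt} applies both to $P$
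and to the simplex. It shows that the ratio in (i) is $(1+o(1))g(z)$. Now use
Lemma \ref{real}(i).

For (ii), apply \eqref{llt} in case (f) with $x=1$. Then $z=\log2$ and
$m=(d+2)/(2\log2)$.
\end{proof}

The analogous central and local limit theorems for the Eulerian numbers themselves
are classical \cite{Be}.

The number of vertices enters our arguments only in Step 3 of the proof of Theorem
\ref{triangles}. A bound of order $o(\sqrt d/\log d)$ in that theorem, independent
of $n$, would extend Theorems \ref{main} and \ref{eulerian} to all polytopes of
large dimension.

\begin{problem}
Decide whether the expected number of non-Boolean windows of length three in a
random flag of a convex polytope is bounded by an absolute constant.
\end{problem}

\end{document}
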